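\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\XX}{{\mathbb X}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\var}{\text{-}\mathrm{var}}
\numberwithin{equation}{section}

\begin{document}
\title{An explicit Euler scheme for rough differential equations\\
with path-dependent bounded variation terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Aida's theorem on the existence and a priori
estimate of solutions to rough differential equations in which the
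coefficient depends on a bounded variation functional of the past.
A solution is obtained as a limit of an explicit Euler scheme, without any
fixed point theorem. A single local estimate bounds both the scheme and
every solution, and it gives explicit exponents in the a priori estimate.
\end{abstract}

\medskip

{\it Keywords:}\, path-dependent rough differential equation, Euler scheme,
a priori estimate, reflection, running maximum

{\it MSC2020 subject classifications:}\, 60L20, 60H10

\section{Introduction}

Equations with normal reflection and equations involving the running maximum
of the solution can both be written in the form
\begin{align}
Z_t=\xi+\int_0^t\sigma(Z_s,A(Z)_s)\,d\mathbf{X}_s,\label{rde}
\end{align}
where $A(Z)$ is a bounded variation path determined by the past of $Z$.
For a rough path $\mathbf{X}$ of finite $1/\beta$-variation,
$1/3<\beta\le 1/2$, and $\sigma\in\Lip^{\gamma-1}$, $\gamma>1/\beta$,
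Aida \cite[Theorem 2.7]{aida} proved that this rough differential equation
(RDE) has a solution and that all solutions obey a polynomial bound.
Uniqueness fails in general \cite{davie,gassiat}.
In this paper we prove the same theorem, under the same assumptions, by an
elementary argument.

The proof in \cite{aida} applies Schauder's theorem in the product of a space
of controlled paths and a space of paths of finite $q$-variation. It requires
two compact embeddings, the continuity of the fixed point map, several
auxiliary exponents, and a restart of the equation on successive intervals.
The a priori estimate is then proved by a separate argument.
Earlier, Aida \cite{aida-rrde} had treated reflected RDEs by the Euler
method of Davie \cite{davie}. The Euler step there contains the integral of
the reflection term against $X$. It is therefore an implicit equation, and
stronger assumptions on the domain and on $\sigma$ were imposed.

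We return to Davie's method, but leave this integral out. The scheme is then
explicit, because $A$ is adapted. The additional error on $[s,t]$ is at most
of the order of the total variation of $A(Z)$ times the oscillation of $X$,
and errors of this kind are summable. It remains to handle the nonlinear
bound on the variation of $A(Z)$. For this we observe that, on a short
interval, a bound of order $(\gamma-1)\beta<2\beta$ on the remainder of $Z$
improves itself to a bound of order $2\beta$ with a fixed constant (we may
assume $\gamma<3$). The gain in the exponent allows us to join adjacent
intervals without increasing the constant. This works in the same way for the
scheme and for an arbitrary solution, so both parts of the theorem follow from
one lemma.

The tools themselves are known. Compactness of Euler approximations, proved by
induction over the grid, is due to Davie \cite{davie}, and we sum the errors by
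Young's removal of partition points \cite{young}; see \cite{friz-zhang} for
sewing with several controls. The idea of omitting the mixed integral and using
the variation of the reflection term as a control appears in
Deya, Gubinelli, Hofmanov\'a and Tindel \cite{dght}, which, together with
\cite{davie}, is the work closest to our argument. They simplified Aida's
existence proof for reflected RDEs driven by geometric rough paths, using
smooth approximations of the driver. Such approximations are not available for
the general rough paths considered here. For reflected Young equations, an
explicit scheme is studied in \cite{falkowski-slominski}.
Later existence results based on Schauder's theorem concern reflecting barriers
and drivers with jumps \cite{alp}, and coefficients having Dupire derivatives
\cite{ananova,gao-li}. These have different hypotheses, and we use none of them.

In Section 2, we fix the notation and state the theorem.
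In Section 3, we construct the scheme, prove the local estimate and
deduce the theorem. Apart from calculus, the proof uses only the
Arzel\`a--Ascoli theorem.

\section{Preliminary and Main Theorem}

Fix $T>0$, $1/3<\beta\le 1/2$ and $\xi\in\RR^n$. Let $\omega$ be a control
function, that is, a continuous nonnegative function on $\{0\le s\le t\le T\}$
with $\omega(s,u)+\omega(u,t)\le\omega(s,t)$ for $s\le u\le t$. It vanishes on
the diagonal and increases with the interval. Vectors and tensors carry
Euclidean norms, and linear maps carry operator norms.

For a partition $\PP=\{u_0<\cdots<u_m\}$ and a two-parameter function $G$, put
$\sum_{\PP}G=\sum_{i<m}G_{u_i,u_{i+1}}$, and let $|\PP|$ be the mesh. For a path
$x$ we write $x_{s,t}=x_t-x_s$ and
\begin{align*}
\|x\|_{q\var,[s,t]}=\sup_{\PP}\Bigl(\sum_{i}|x_{u_i,u_{i+1}}|^q\Bigr)^{1/q},
\qquad
\|x\|_{\infty\var,[s,t]}=\max_{s\le u\le v\le t}|x_{u,v}|,
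\end{align*}
where $\PP$ runs over the partitions of $[s,t]$. We denote by $\|G\|_\theta$
the least $c\in[0,\infty]$ such that $|G_{s,t}|\le c\,\omega(s,t)^\theta$ for
all $s\le t$. The choices $G_{s,t}=x_{s,t}$ and $G_{s,t}=\|x\|_{1\var,[s,t]}$
define $\|x\|_\theta$ and $\|x\|_{1\var,\theta}$. Let $\C^\theta_\xi$ be the set
of $\RR^n$-valued paths with $x_0=\xi$ and $\|x\|_\theta<\infty$, with the
distance $\|x-\tilde x\|_\theta$.

Let $\mathbf{X}=(X,\XX)$ be an $(\omega,\beta)$-H\"older rough path on $\RR^d$,
not necessarily geometric. Thus $X$ is a path in $\RR^d$,
\begin{align}
\XX_{s,t}=\XX_{s,u}+\XX_{u,t}+X_{s,u}\otimes X_{u,t}
\qquad(s\le u\le t),\label{chen}
\end{align}
and
\begin{align*}
\lambda:=\|X\|_\beta+\sqrt{\|\XX\|_{2\beta}}<\infty.
\end{align*}
It follows that $X$ and $\XX$ are continuous. A pair $(Z,Z')$ of paths in
$\RR^n$ and ${\mathcal L}(\RR^d,\RR^n)$ is a controlled path \cite{gubinelli},
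written $(Z,Z')\in\mathscr{D}^{2\beta}_X(\RR^n)$, if $\|Z\|_\beta$,
$\|Z'\|_\beta$ and $\|R^Z\|_{2\beta}$ are finite, where
$R^Z_{s,t}=Z_{s,t}-Z'_sX_{s,t}$.

The conditions on $A$ are those of \cite[Assumption 2.2]{aida}.

\begin{assumption}\label{assumption}
The map $A:\C^\beta_\xi\to C([0,T],\RR^n)$ has the following properties.
\begin{enumerate}
\item[(1)] For every $t\in[0,T]$, if $x=\tilde x$ on $[0,t]$, then
$A(x)=A(\tilde x)$ on $[0,t]$.
\item[(2)] For some $\beta_0\in(1/3,\beta)$, the map $A$ has a continuous
extension from $\C^{\beta_0}_\xi$ to $C([0,T],\RR^n)$ with the uniform norm.
\item[(3)] For some positive, continuous, non-decreasing function $F$ on
$[0,\infty)$,
\begin{align}
\|A(x)\|_{1\var,[s,t]}\le
F\bigl(\|x\|_{(1/\beta_0)\var,[s,t]}\bigr)\|x\|_{\infty\var,[s,t]}
\label{bound on A}
\end{align}
for all $x\in\C^{\beta_0}_\xi$ and $0\le s\le t\le T$.
\end{enumerate}
\end{assumption}

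For an integer $k\ge0$ and $0<\theta\le1$, the class $\Lip^{k+\theta}$ consists
of the $C^k$ functions which are bounded together with their derivatives up to
order $k$ and whose $k$-th derivative is $\theta$-H\"older continuous.
Let $\gamma>1/\beta$ and
$\sigma\in\Lip^{\gamma-1}(\RR^n\times\RR^n,{\mathcal L}(\RR^d,\RR^n))$.
We write $D_1\sigma$, $D_2\sigma$ for the two partial derivatives and define
$\tau(y)\in{\mathcal L}(\RR^d\otimes\RR^d,\RR^n)$ by
\begin{align*}
\tau(y)(a\otimes b)=\bigl(D_1\sigma(y)[\sigma(y)a]\bigr)b.
\end{align*}
With any $Z\in\C^\beta_\xi$ we associate
\begin{equation}\label{notation}
\begin{aligned}
Y_t&=(Z_t,A(Z)_t),& V_{s,t}&=\|A(Z)\|_{1\var,[s,t]},\\
R_{s,t}&=Z_{s,t}-\sigma(Y_s)X_{s,t},\qquad&
\Xi_{s,t}&=\sigma(Y_s)X_{s,t}+\tau(Y_s)\XX_{s,t}.
\end{aligned}
\end{equation}
Note that $V$ is finite by (\ref{bound on A}), that $V_{s,t}=V_{s,u}+V_{u,t}$,
and that $|Y_{s,t}|\le|Z_{s,t}|+V_{s,t}$.

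\begin{defin}\label{solution}
A solution of (\ref{rde}) is a pair $(Z,Z')\in\mathscr{D}^{2\beta}_X(\RR^n)$
with $Z_0=\xi$ and $Z'=\sigma(Y)$ such that, for every $t\in(0,T]$,
\begin{align}
Z_t-\xi=\lim_{|\PP|\to0}\sum_{\PP}\Xi,\label{sums}
\end{align}
where $\PP$ runs over the partitions of $[0,t]$. In this case $R^Z=R$.
\end{defin}

\begin{thm}\label{main}
Let $\mathbf{X}$, $\gamma$ and $\sigma$ be as above, and let $A$ satisfy
Assumption~$\ref{assumption}$.
\begin{enumerate}
\item[$(1)$] The equation $(\ref{rde})$ has a solution on $[0,T]$.
\item[$(2)$] There is a constant $K$, depending only on $\sigma,\beta,\gamma,F$,
such that every solution satisfies
\begin{align}
\|Z\|_\beta+\|Z'\|_\beta+\|A(Z)\|_{1\var,\beta}
&\le K\lambda\bigl(1+\lambda^{1/\beta}\omega(0,T)\bigr)^{1-\beta},
\label{first estimate}\\
\|R^Z\|_{2\beta}
&\le K\lambda^2\bigl(1+\lambda^{1/\beta}\omega(0,T)\bigr)^{1-2\beta}.
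\label{second estimate}
\end{align}
\end{enumerate}
\end{thm}

\begin{rem}
(1) Put $\tilde\lambda=\lambda+\lambda^2+\lambda^3$. Adding
(\ref{first estimate}) and (\ref{second estimate}) gives
\begin{align*}
\|Z\|_\beta+\|Z'\|_\beta+\|A(Z)\|_{1\var,\beta}+\|R^Z\|_{2\beta}
\le K\bigl\{1+(1+\tilde\lambda)^{\kappa_1}\omega(0,T)\bigr\}^{\kappa_2}
\tilde\lambda^{\kappa_3}
\end{align*}
with $(\kappa_1,\kappa_2,\kappa_3)=(1/\beta,1-\beta,1)$. This is the estimate of
\cite[Theorem 2.7]{aida}, where the exponents are not specified. The growth in
$\lambda$ in (\ref{first estimate}) is the one familiar from the case
$A\equiv0$; see \cite[Chapter 8]{friz-hairer}.

\noindent
(2) In \cite{aida}, the integral is defined with the term
$D_2\sigma(Y_s)\int_s^tA(Z)_{s,u}\otimes dX_u$ added to $\Xi_{s,t}$. As is noted
there, this does not change the integral. Indeed, integration by parts gives
\begin{align*}
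\Bigl|\int_s^tA(Z)_{s,u}\otimes dX_u\Bigr|
=\Bigl|\int_s^tdA(Z)_u\otimes X_{u,t}\Bigr|
\le V_{s,t}\,\lambda\,\omega(s,t)^\beta,
\end{align*}
and the sum of these terms over $\PP$ is at most
$\lambda V_{0,T}\max_i\omega(u_i,u_{i+1})^\beta$, which tends to $0$ with
$|\PP|$. So Definition~\ref{solution} agrees with the notion of solution in
\cite{aida}.
\end{rem}

\section{Proof of Theorem~\ref{main}}

If $\lambda=0$, then $\Xi=0$, the only solution is $Z\equiv\xi$, and $A(Z)$ is
constant by (\ref{bound on A}). So let $\lambda>0$. Put $p=1/\beta$. Decreasing
$\gamma$ if necessary, we assume
\begin{align*}
2\le p<\gamma<3.
\end{align*}
We measure intervals by $r_{s,t}=\lambda\,\omega(s,t)^\beta$. Then $r^p$ is a
control function, $|X_{s,t}|\le r_{s,t}$ and $|\XX_{s,t}|\le r_{s,t}^2$.
Let $M\ge1$ be a bound for $|\sigma|$ and $|\tau|$. The letter $C$ denotes
constants depending only on $\sigma,\beta,\gamma,F$. The function $\sigma$ is
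Lipschitz, $\tau$ is $(\gamma-2)$-H\"older continuous, and for $y=(z,a)$ and
$\tilde y=(\tilde z,\tilde a)$,
\begin{align}
|\sigma(\tilde y)-\sigma(y)-D_1\sigma(y)[\tilde z-z]|
\le C\bigl(|\tilde z-z|^{\gamma-1}+|\tilde a-a|\bigr).\label{taylor}
\end{align}
To see (\ref{taylor}), insert $\sigma(\tilde z,a)$ and apply Taylor's formula in
the first variable.

We begin with the scheme. A partition $S=\{0=t_0<\cdots<t_\ell=T\}$ is called
\emph{fine} if $Mr_{t_k,t_{k+1}}^{3-\gamma}\le1$ for all $k$. This implies
$r_{t_k,t_{k+1}}\le1$, and it holds whenever $|S|$ is small enough.

\begin{lem}[Euler paths]\label{euler}
For every fine partition $S$ there is a path $Z\in\C^\beta_\xi$, called the
Euler path of $S$, such that
\begin{align}
Z_{t_k,t}=\Xi_{t_k,t}\quad\text{and}\quad |Z_{s,t}|\le3Mr_{s,t}
\qquad(t_k\le s\le t\le t_{k+1}).\label{scheme}
\end{align}
\end{lem}

\begin{proof}
Start with $Z_0=\xi$. Suppose that $Z$ is defined on $[0,t_k]$ and that the
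stopped path $Z_{\cdot\wedge t_k}$ belongs to $\C^\beta_\xi$. Put
$y_k=(Z_{t_k},A(Z_{\cdot\wedge t_k})_{t_k})$ and
\begin{align*}
Z_t=Z_{t_k}+\sigma(y_k)X_{t_k,t}+\tau(y_k)\XX_{t_k,t}
\qquad(t_k\le t\le t_{k+1}).
\end{align*}
For $s\le t$ in this interval, (\ref{chen}) gives
$Z_{s,t}=\sigma(y_k)X_{s,t}+\tau(y_k)(\XX_{s,t}+X_{t_k,s}\otimes X_{s,t})$.
Hence $|Z_{s,t}|\le3Mr_{s,t}$, so $Z_{\cdot\wedge t_{k+1}}\in\C^\beta_\xi$ and
the construction continues. For the resulting path, $y_k=Y_{t_k}$ by
Assumption~\ref{assumption} (1).
\end{proof}

In the next two lemmas, $(Z,S)$ is either
\begin{itemize}
\item a solution $Z$ of (\ref{rde}), with $S=[0,T]$, or
\item the Euler path $Z$ of a fine partition $S$.
\end{itemize}
In both cases the following holds.
\begin{itemize}
\item[$(*)$] For $s\in S$ and $t>s$, the increment $Z_{s,t}$ is a limit of sums
$\sum_\PP\Xi$, where the $\PP$ are partitions of $[s,t]$ whose points, except
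possibly $t$, lie in $S$.
\end{itemize}
For a solution this follows from (\ref{sums}). For an Euler path, $Z_{s,t}$ is
equal to one such sum, by (\ref{scheme}).

We call an interval $[a,b]\subset[0,T]$ \emph{good} if $r_{a,b}\le1$ and
\begin{align}
|R_{s,t}|\le r_{s,t}^{\gamma-1}\qquad
\text{for all $a\le s\le t\le b$ with $s\in S$}.\label{good}
\end{align}
Subintervals of a good interval are good. The main step is that the exponent
$\gamma-1$ in (\ref{good}) improves to $2$.

\begin{lem}[Local estimate]\label{local}
If $[s,t]$ is good, then
\begin{align}
|Z_{s,t}|+V_{s,t}\le Cr_{s,t}.\label{local 1}
\end{align}
If in addition $s\in S$, then
\begin{align}
|Z_{s,t}-\Xi_{s,t}|&\le C\bigl(r_{s,t}^\gamma+V_{s,t}r_{s,t}\bigr),
\label{local 2}\\
|R_{s,t}|&\le Cr_{s,t}^2.\label{local 3}
\end{align}
\end{lem}

\begin{proof}
Let $[a,b]\subset[s,t]$. If $a\in S$, then $|Z_{a,b}|\le(M+1)r_{a,b}$ by
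(\ref{good}). If $a\notin S$, then $Z$ is an Euler path; we cut $[a,b]$ at its
first point in $S$, if there is one, and use (\ref{scheme}) on the first piece.
In all cases $|Z_{a,b}|\le Lr_{a,b}$ with $L=4M+1$. Since $r^p$ is
superadditive and $1/\beta_0>p$,
\begin{align*}
\|Z\|_{\infty\var,[s,t]}\le\|Z\|_{(1/\beta_0)\var,[s,t]}
\le\|Z\|_{p\var,[s,t]}\le Lr_{s,t}\le L.
\end{align*}
Thus (\ref{bound on A}) gives $V_{s,t}\le F(L)Lr_{s,t}$, which proves
(\ref{local 1}).

Next let $s\le a\le u\le b\le t$ with $a\in S$. By (\ref{chen}) and
$\sigma(Y_a)X_{a,u}=Z_{a,u}-R_{a,u}$,
\begin{align*}
\Xi_{a,u}+\Xi_{u,b}-\Xi_{a,b}
&=\bigl(\sigma(Y_u)-\sigma(Y_a)-D_1\sigma(Y_a)[Z_{a,u}]\bigr)X_{u,b}\\
&\quad+\bigl(D_1\sigma(Y_a)[R_{a,u}]\bigr)X_{u,b}
+\bigl(\tau(Y_u)-\tau(Y_a)\bigr)\XX_{u,b}.
\end{align*}
We estimate the three terms by (\ref{taylor}), by (\ref{good}) and by the
H\"older continuity of $\tau$, respectively. Using (\ref{local 1}) on $[a,u]$,
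we get
\begin{align}
|\Xi_{a,u}+\Xi_{u,b}-\Xi_{a,b}|
\le C\bigl(r_{a,b}^\gamma+V_{a,b}r_{a,b}\bigr).\label{defect}
\end{align}

Now let $s\in S$, and let $\PP=\{s=u_0<\cdots<u_{m+1}=t\}$ be a partition as in
$(*)$ with $m\ge1$ interior points. For $1\le i\le m$ put
$w_i=r^p_{u_{i-1},u_{i+1}}$ and $v_i=V_{u_{i-1},u_{i+1}}$. Summing over even and
odd $i$ separately, we have $\sum_iw_i\le2r_{s,t}^p$ and $\sum_iv_i\le2V_{s,t}$.
So fewer than $m/2$ indices have $w_i>4r_{s,t}^p/m$, and fewer than $m/2$ have
$v_i>4V_{s,t}/m$. Choose an index $i$ of neither kind. By (\ref{defect}),
removing $u_i$ from $\PP$ changes $\sum_\PP\Xi$ by at most
\begin{align*}
C\bigl(m^{-\gamma\beta}r_{s,t}^\gamma+m^{-1-\beta}V_{s,t}r_{s,t}\bigr).
\end{align*}
We repeat this until no interior point is left. Since $\gamma\beta>1$, the bounds
are summable in $m$, and hence
$|\sum_\PP\Xi-\Xi_{s,t}|\le C(r_{s,t}^\gamma+V_{s,t}r_{s,t})$.
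By $(*)$, this proves (\ref{local 2}). Finally, (\ref{local 3}) follows from
$R_{s,t}=Z_{s,t}-\Xi_{s,t}+\tau(Y_s)\XX_{s,t}$, (\ref{local 1}) and
(\ref{local 2}).
\end{proof}

\begin{lem}[Uniform estimate]\label{global}
There is $\delta\in(0,1]$, depending only on $\sigma,\beta,\gamma,F$, such that
every interval $[a,b]$ with $r_{a,b}\le\delta$ is good. Moreover, for all
$0\le s\le t\le T$,
\begin{align}
|Z_{s,t}|+V_{s,t}&\le C\bigl(r_{s,t}+r_{s,t}^p\bigr),\label{global 1}\\
|R_{s,t}|&\le C\bigl(r_{s,t}^2+r_{s,t}^p\bigr)\qquad\text{if $s\in S$}.
\label{global 2}
\end{align}
\end{lem}

\begin{proof}
Suppose that $[a,u]$ and $[u,b]$ are good and $u\in S$. For
$a\le s\le u\le t\le b$ with $s\in S$, Lemma~\ref{local} gives
\begin{align*}
|R_{s,t}|=\bigl|R_{s,u}+R_{u,t}+(\sigma(Y_u)-\sigma(Y_s))X_{u,t}\bigr|
\le C_0r_{s,t}^2,
\end{align*}
where $C_0$ depends only on $\sigma,\beta,\gamma,F$. Choose $\delta\in(0,1]$ with
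$C_0\delta^{3-\gamma}\le1$. If $r_{a,b}\le\delta$, the right-hand side is at most
$r_{s,t}^{\gamma-1}$, so $[a,b]$ is again good.

By induction on the number of pieces, the first assertion will follow if every
interval can be cut at points of $S$ into finitely many good pieces.
For an Euler path, each $[t_k,t_{k+1}]$ is good, because
$|R_{t_k,t}|=|\tau(Y_{t_k})\XX_{t_k,t}|\le Mr_{t_k,t}^2\le r_{t_k,t}^{\gamma-1}$
there. For a solution, $|R_{s,t}|\le\lambda^{-2}\|R\|_{2\beta}\,r_{s,t}^2$ and
$\gamma-1<2$, so all sufficiently short intervals are good. (The number of
pieces depends on $Z$, but it does not enter the constants.)

If $r_{s,t}\le\delta$, then (\ref{global 1}) and (\ref{global 2}) now follow from
Lemma~\ref{local}. If $r_{s,t}>\delta$, we cut $[s,t]$ into consecutive intervals
with $r=\delta$ and a last one with $r\le\delta$. By superadditivity there are
at most $1+(r_{s,t}/\delta)^p\le Cr_{s,t}^p$ of them. Summing (\ref{local 1})
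gives $|Z_{s,t}|+V_{s,t}\le Cr_{s,t}^p$, and then
$|R_{s,t}|\le|Z_{s,t}|+Mr_{s,t}\le Cr_{s,t}^p$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
(1) Take fine partitions $S_N$ with $|S_N|\to0$. Let $Z^N$ be their Euler paths,
and define $Y^N,V^N,R^N,\Xi^N$ by (\ref{notation}). By (\ref{global 1}),
$\|Z^N\|_\beta$, $\|Y^N\|_\beta$ and $V^N_{0,T}$ are bounded by a constant $B$
independent of $N$. By the Arzel\`a--Ascoli theorem we may assume that $Z^N$
converges uniformly to some $Z\in\C^\beta_\xi$. The inequality
\begin{align*}
\|x\|_{\beta_0}\le\|x\|_\beta^{\beta_0/\beta}
\bigl(2\max_t|x_t|\bigr)^{1-\beta_0/\beta}
\end{align*}
shows that $Z^N\to Z$ in $\C^{\beta_0}_\xi$. By Assumption~\ref{assumption} (2),
$Y^N$, $R^N$ and $\Xi^N$ converge uniformly to the continuous functions
$Y$, $R$ and $\Xi$ associated with $Z$. In particular $\|\sigma(Y)\|_\beta<\infty$.

Let $u^N$ denote the largest point of $S_N$ not exceeding $u$. Applying
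(\ref{global 2}) to $R^N_{s^N,t}$ and letting $N\to\infty$, we obtain
$|R_{s,t}|\le C(r_{s,t}^2+r_{s,t}^p)$ for all $s\le t$. Since $p\ge2$, this shows
that $(Z,\sigma(Y))\in\mathscr{D}^{2\beta}_X(\RR^n)$.

It remains to check (\ref{sums}). For a partition $\PP=\{0=u_0<\cdots<u_m=t\}$
put $\ep(\PP)=\max_ir_{u_i,u_{i+1}}$, and suppose that $\ep(\PP)<\delta$.
For large $N$, the points $u_0^N<\cdots<u_{m-1}^N<t$ form a partition $\PP_N$ of
$[0,t]$ with $\ep(\PP_N)<\delta$. Its intervals start in $S_N$ and are good for
$Z^N$ by Lemma~\ref{global}. Summing (\ref{local 2}) over them gives
\begin{align*}
\Bigl|Z^N_t-\xi-\sum_{\PP_N}\Xi^N\Bigr|
\le C\bigl(\ep(\PP_N)^{\gamma-p}\,r_{0,T}^p+\ep(\PP_N)B\bigr).
\end{align*}
Letting $N\to\infty$, we get the same inequality for $Z$, $\Xi$ and $\PP$.
Since $\ep(\PP)\to0$ as $|\PP|\to0$, this proves (\ref{sums}).

\noindent
(2) Apply Lemma~\ref{global} to a solution, with $S=[0,T]$. Put
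$\Lambda=1+r_{0,T}^p=1+\lambda^{1/\beta}\omega(0,T)$. Since $p\ge2$ and
$r_{s,t}\le\Lambda^\beta$, we have
\begin{align*}
r_{s,t}+r_{s,t}^p\le2\Lambda^{1-\beta}\lambda\,\omega(s,t)^\beta,\qquad
r_{s,t}^2+r_{s,t}^p\le2\Lambda^{1-2\beta}\lambda^2\omega(s,t)^{2\beta}.
\end{align*}
Also $|Z'_{s,t}|=|\sigma(Y_t)-\sigma(Y_s)|\le C(|Z_{s,t}|+V_{s,t})$. Hence
(\ref{global 1}) and (\ref{global 2}) give (\ref{first estimate}) and
(\ref{second estimate}).
\end{proof}

\begin{rem}
The proof of (1) applies to any sequence of fine partitions whose mesh tends to
zero. The Euler paths are relatively compact in the uniform norm, and each of
their limit points is a solution. Consequently the whole sequence converges
whenever (\ref{rde}) has only one solution.
\end{rem}

\begin{thebibliography}{99}

\bibitem{aida-rrde}
S.~Aida,
Reflected rough differential equations,
Stochastic Process. Appl. 125 (2015), no.~9, 3570--3595.

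\bibitem{aida}
S.~Aida,
Rough differential equations containing path-dependent bounded variation terms,
J. Theoret. Probab. (2024), doi:10.1007/s10959-024-01319-3; arXiv:1608.03083.
(Numbering refers to the accepted version on arXiv.)

\bibitem{alp}
A.L.~Allan, C.~Liu and D.J.~Pr\"omel,
C\`adl\`ag rough differential equations with reflecting barriers,
Stochastic Process. Appl. 142 (2021), 79--104.

\bibitem{ananova}
A.~Ananova,
Rough differential equations with path-dependent coefficients,
Ann. H. Lebesgue 6 (2023), 1--29.

\bibitem{davie}
A.M.~Davie,
Differential equations driven by rough paths: an approach via discrete
approximation,
Appl. Math. Res. Express. AMRX 2007, no.~2, Art. ID abm009.

\bibitem{dght}
A.~Deya, M.~Gubinelli, M.~Hofmanov\'a and S.~Tindel,
One-dimensional reflected rough differential equations,
Stochastic Process. Appl. 129 (2019), no.~9, 3261--3281.

\bibitem{falkowski-slominski}
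A.~Falkowski and L.~S\l omi\'nski,
Sweeping processes with stochastic perturbations generated by a fractional
Brownian motion, arXiv:1505.01315.

\bibitem{friz-hairer}
P.~Friz and M.~Hairer,
A Course on Rough Paths, second edition, Universitext, Springer, Cham, 2020.

\bibitem{friz-zhang}
P.~Friz and H.~Zhang,
Differential equations driven by rough paths with jumps,
J. Differential Equations 264 (2018), no.~10, 6226--6301.

\bibitem{gao-li}
X.~Gao and N.~Li,
Path-dependent rough differential equations in the full step-two range,
arXiv:2610.30931.

\bibitem{gassiat}
P.~Gassiat,
Non-uniqueness for reflected rough differential equations,
Ann. Inst. Henri Poincar\'e Probab. Stat. 57 (2021), no.~3, 1369--1387.

\bibitem{gubinelli}
M.~Gubinelli,
Controlling rough paths,
J. Funct. Anal. 216 (2004), no.~1, 86--140.

\bibitem{young}
L.C.~Young,
An inequality of the H\"older type, connected with Stieltjes integration,
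Acta Math. 67 (1936), 251--282.

\end{thebibliography}
\end{document}
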